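\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathsf E}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem*{Hyp}{Conjecture}
\newtheorem{note}{Remark}

\title{Sums of multiplicative characters and the covering lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short proof of the Shkredov--Volostnov estimate for binary character sums over sets with small sumset. It needs no Freiman theorem, no almost periodicity and no incidence theorem: only Weil's bound and the Pl\"unnecke--Ruzsa inequality are quoted. The same argument lowers their exponent $12/31$ to $3/8$ and saves a power of $p$.
}

\section{Introduction}

Throughout, $\chi$ is a nontrivial multiplicative character of the prime field $\F_p$, with $\chi(0)=0$. We are interested in cancellation in the sum
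$$
S_\chi(A,B)=\sum_{a\in A,\,b\in B}\chi(a+b)\,,\qquad A,B\subseteq\F_p\,.
$$
It is expected as soon as both sets have polynomial size.

\begin{Hyp}[Paley graph]
For every $\delta>0$ there is $\tau>0$ such that $|S_\chi(A,B)|<p^{-\tau}|A||B|$ whenever $|A|,|B|>p^\delta$ and $p$ is large enough.
\end{Hyp}

Karatsuba \cite{Kar} proved this when one of the sets is larger than $p^{1/2+\delta}$. For arbitrary sets of size at least $10p^{2/5}$, a recent preprint of Cochrane \cite{Coch} gives the strict inequality $|S_\chi(A,B)|<|A||B|$. If one of the sets has bounded doubling, then Chang \cite{Chang} saves a power of $p$ for $|A|,|B|>p^{4/9+\delta}$. Shkredov and Volostnov \cite[Theorem 2]{SV} reached smaller sets, and our purpose is to give a simple proof of their theorem.

\begin{Th}[Shkredov--Volostnov]\label{t:SV}
Let $K,L,\delta>0$ and suppose that $A,B\subseteq\F_p$ satisfy
$$
|A|,|B|>p^{\frac{12}{31}+\delta},\qquad |A+A|<K|A|,\qquad |A+B|<L|B|\,.
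$$
If $p>p(\delta,K,L)$, then
$$
|S_\chi(A,B)|\ll\sqrt{\frac{L\log 2K}{\delta\log p}}\cdot|A||B|\,.
$$
\end{Th}

We obtain it in the following stronger form.

\begin{Th}[Main result]\label{t:main}
Let $0<\delta\le 1/4$ and suppose that nonempty sets $A,B\subseteq\F_p$ satisfy
$$
|A|\ge p^{\frac38+\delta},\qquad |A+A|\le K|A|,\qquad |A+B|\le L|B|\,.
$$
If $p>p(\delta,K)$, then
$$
|S_\chi(A,B)|\le Lp^{-\tau}|A||B|\,,\qquad\text{where}\quad \tau=\frac{\delta^2}{100\log 2K}\,.
$$
\end{Th}

The proof in \cite{SV} passes to a ternary sum by the Croot--Sisask lemma, and estimates that sum using Freiman's theorem and two incidence bounds. Volostnov \cite{Vol} removed the ternary sum and reached the exponent $1/3$ when both sets have small doubling. Schoen and Shkredov \cite{SS} then replaced Freiman's theorem by a result of Sanders and a bound for sums of dilates. All three proofs thus depend on a structure theorem for sumsets and on Rudnev's point--plane incidence theorem \cite{Rud}.

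Like these papers, we use the method of Burgess \cite{Bur}. It requires many shifts of the form $iy$, with $i$ in an interval, and a bound for multiplicative energy. We get both from Ruzsa's covering lemma, working with $D=A-A$.

For the shifts, we do not insist that they lie in a set of size $O_K(|A|)$. They may fill a sum of $O(\log p)$ copies of $D$, which costs only a power of $\log p$, and then the pigeonhole principle finds them (Lemma \ref{l:shifts}).

For the energy, the elementary exponent $11/4$ used in \cite{Chang} is not enough, since it leads to the threshold $2/5>12/31$. We enlarge $D$ to a set $D+\xi\cdot D$ of size about $p^{3/4}$, for which a second moment count suffices (Lemma~\ref{l:energy}). This is the main new point. Incidence theorems give stronger bounds, but Theorem \ref{t:SV} does not need them.

Finally, we shift $a$ and $b$ independently. Because of this the ordinary energy is all that occurs, in place of the systems of equations in \cite{SV,Vol,SS}.

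\section*{Definitions and notation}

Logarithms are to base $2$, and $A(x)$ is the indicator function of a set $A$. We distinguish the $m$--fold sumset $mA=A+\dots+A$ from the dilate $\lambda\cdot A=\{\lambda a:a\in A\}$. For $G\subseteq\F_p^*$ and $\lambda\in\F_p^*$ let $\rho_G(\lambda)=|G\cap\lambda\cdot G|$. This is the number of ways to write $\lambda$ as a ratio of two elements of $G$, so $\sum_\lambda\rho_G(\lambda)=|G|^2$. The {\it multiplicative energy} of $G$ is
$$
\E(G)=\sum_{\lambda\in\F_p^*}\rho_G(\lambda)^2\le|G|^3\,.
$$

We call $D\subseteq\F_p$ a {\it $k$--approximate group} if $0\in D=-D$ and $2D\subseteq X+D$ for some set $X$ with $|X|\le k$. In this case
\begin{equation}\label{f:growth}
(m+1)D\subseteq mX+D\qquad\text{and}\qquad |mX|\le(m+1)^k
\end{equation}
for all $m\ge1$ (compare \cite[Section 2]{GR}). The inclusion follows by induction. The inequality holds because a sum of $m$ elements of $X$ is determined by the number of times each element is used.

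Here are the two results that we quote, see \cite[Section 6.5]{TV} and \cite[Theorem 11.23]{IK}. Weil's bound and inequalities of Pl\"unnecke--Ruzsa type are used in \cite{SV} as well.

\begin{Th}[Pl\"unnecke--Ruzsa]
If $A$ is nonempty and $|A+A|\le K|A|$, then $|mA-nA|\le K^{m+n}|A|$ for all $m,n\ge1$.
\end{Th}

\begin{Th}[Weil]
Let $\chi$ have order $d>1$. If a monic polynomial $f\in\F_p[x]$ has $m$ distinct roots in $\overline{\F}_p$ and is not a $d$--th power, then
$\bigl|\sum_{u\in\F_p}\chi(f(u))\bigr|\le(m-1)\sqrt p$.
\end{Th}

\begin{Lemma}[Ruzsa's covering lemma]\label{l:cover}
For nonempty $U,Z\subseteq\F_p$ there is a set $T$ with $U\subseteq T+Z-Z$ and $|T|\le|U+Z|/|Z|$.
\end{Lemma}

\begin{proof}
Take a maximal $T\subseteq U$ for which the sets $t+Z$, $t\in T$, are disjoint. They lie in $U+Z$, and each $u+Z$ with $u\in U$ meets one of them.
\end{proof}

\section*{Some preliminary lemmas}

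In the first two lemmas $D$ is a $k$--approximate group, $X$ is as in the definition, and $N=|D|$. The idea of pigeonholing the dilates by powers of two is taken from \cite{SS}, where it is based on \cite{CRS}.

\begin{Lemma}\label{l:shifts}
For every integer $l\ge1$ there is a set $Y\subseteq\F_p^*$, contained in a translate of $D$, such that $|Y|\ge Nk^{-l}-1$ and
$$
iy\in 2lD\qquad\text{for all } y\in Y,\ 0\le i<2^l\,.
$$
\end{Lemma}

\begin{proof}
We construct sets $D=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_l$ such that $2^j\cdot Z_j$ lies in a translate of $D$. Given $Z_j$, the set $2^{j+1}\cdot Z_j$ lies in a translate of $2D$, and so is covered by at most $k$ translates of $D$. The most popular of them defines $Z_{j+1}$, with $|Z_{j+1}|\ge|Z_j|/k$.

Fix $z\in Z_l$ and put $Y=(Z_l-z)\setminus\{0\}$. For $y\in Y$ and $0\le j<l$ we have $2^jy\in D-D=2D$. It remains to write $i$ in base two.
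\end{proof}

The next proof borrows two familiar devices: averaging over all dilates, from Bourgain, Katz and Tao \cite{BKT}, and the step from $\xi-1$ to $\xi$, as in Glibichuk and Konyagin \cite{GK}.

\begin{Lemma}\label{l:energy}
Let $0<\delta\le1/4$ and $N\ge p^{3/8+\delta}$. If $G\subseteq\F_p^*$ is contained in a translate of $D$, then
$$
\E(G)\le 5k^6N^4p^{-\frac12-\delta}\,.
$$
\end{Lemma}

\begin{proof}
We may assume that $N<p^{3/4}/2$, since otherwise $\E(G)\le N^3$ is enough. We first note that every nonempty $S\subseteq\F_p$ satisfies
\begin{equation}\label{f:average}
\sum_{\lambda\in\F_p}\left(\frac1{|S+\lambda\cdot S|}-\frac1p\right)\le\frac p{|S|^2}\,,
\end{equation}
where all terms are nonnegative. Indeed, by the Cauchy--Schwarz inequality the equation $s_1+\lambda s_2=s_3+\lambda s_4$ has at least $|S|^4/|S+\lambda\cdot S|$ solutions in $S$. A quadruple with $(s_1,s_2)\ne(s_3,s_4)$ is a solution for at most one $\lambda$. Hence the total over all $\lambda$ is at most $|S|^4+p|S|^2$, which gives (\ref{f:average}).

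Applying (\ref{f:average}) to $D$, we find $\xi$ with $|D+\xi\cdot D|^{-1}\le p^{-1}+N^{-2}\le 2p^{-3/4}$. Take the least $\xi\in\{0,1,\dots,p-1\}$ for which $|D+\xi\cdot D|\ge p^{3/4}/2$, and put
$$
S=D+\xi\cdot D\,.
$$
Then $\xi\ge1$ and $S\subseteq 2D+(\xi-1)\cdot D\subseteq X+D+(\xi-1)\cdot D$. By minimality,
\begin{equation}\label{f:size}
p^{3/4}/2\le|S|\le kp^{3/4}/2\,.
\end{equation}

Write $\rho=\rho_G$. Let $\lambda\ne0$ and suppose that $Z=G\cap\lambda\cdot G$ is nonempty. We have $|\lambda\cdot D+Z|\le|D+G|\le kN$ and $Z-Z\subseteq 2D$. By Lemma \ref{l:cover}, at most $kN/\rho(\lambda)$ translates of $2D$ cover $\lambda\cdot D$. As $3D\subseteq 2X+D$, it follows that
\begin{equation}\label{f:T}
D+\lambda\cdot D\subseteq T+D\qquad\text{for some $T$ with}\quad |T|\le k^3N/\rho(\lambda)\,.
\end{equation}
The set $S$ inherits this covering:
$$
S+\lambda\cdot S=(D+\lambda\cdot D)+\xi\cdot(D+\lambda\cdot D)\subseteq T+\xi\cdot T+S\,.
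$$
Thus $|S+\lambda\cdot S|\le|T|^2|S|$, and so
\begin{equation}\label{f:rho}
\rho(\lambda)^2\le\frac{k^6N^2|S|}{|S+\lambda\cdot S|}\,.
\end{equation}
Of course, this is also true when $\rho(\lambda)=0$.

If $|S+\lambda\cdot S|>p/2$, then (\ref{f:size}) and (\ref{f:rho}) give $\rho(\lambda)\le k^{7/2}Np^{-1/8}$. Since $\sum_\lambda\rho(\lambda)\le N^2$, these $\lambda$ contribute at most $k^{7/2}N^3p^{-1/8}$ to $\E(G)$. For every other $\lambda$, the number $1/|S+\lambda\cdot S|$ is at most twice the corresponding term of (\ref{f:average}). By (\ref{f:rho}), their contribution is at most $2k^6N^2p/|S|$. Altogether
$$
\E(G)\le k^{7/2}N^3p^{-1/8}+4k^6N^2p^{1/4}\,,
$$
and the lemma follows from $N\ge p^{3/8+\delta}$.
\end{proof}

The last lemma is a bilinear form of the classical moment estimate of Davenport--Erd\H os \cite{DE} and Burgess \cite{Bur}.

\begin{Lemma}\label{l:moment}
Let $H,r$ be positive integers with $2H\le p$ and $H^r\ge\sqrt p$. For $u\in\F_p$ put
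$$
F(u)=\max_{|\alpha_i|,|\beta_j|\le1}\ \frac1{H^2}\,\biggl|\sum_{0\le i,j<H}\alpha_i\beta_j\,\chi(u+i+j)\biggr|\,.
$$
Then $\sum_{u}F(u)^{2r}\ll_r H\sqrt p$.
\end{Lemma}

\begin{proof}
Let $\omega$ run over the complex roots of $\omega^{2H}=1$, and put $c_u(\omega)=\sum_{0\le t<2H}\omega^t\chi(u+t)$. By Fourier inversion, the sum over $i,j$ equals
$$
\frac1{2H}\sum_\omega c_u(\omega)\Bigl(\sum_i\alpha_i\omega^{-i}\Bigr)\Bigl(\sum_j\beta_j\omega^{-j}\Bigr)\,.
$$
The Cauchy--Schwarz inequality and Parseval's identity now give $F(u)\le H^{-1}\max_\omega|c_u(\omega)|$. If $d$ is the order of $\chi$, then for each $\omega$
$$
\sum_u|c_u(\omega)|^{2r}\le\sum_{0\le t_1,\dots,t_{2r}<2H}\ \biggl|\sum_u\chi\Bigl(\prod_{s=1}^r(u+t_s)(u+t_{r+s})^{d-1}\Bigr)\biggr|\,.
$$
At most $r^{2r}(2H)^r$ tuples take $r$ or fewer distinct values, and for them we bound the inner sum by $p$. In any other tuple some value occurs exactly once. The polynomial is then not a $d$--th power, and Weil's theorem gives the bound $2r\sqrt p$. Therefore
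$$
\sum_u|c_u(\omega)|^{2r}\le r^{2r}(2H)^rp+2r(2H)^{2r}\sqrt p\ll_r H^{2r}\sqrt p\,.
$$
Sum over the $2H$ values of $\omega$ and divide by $H^{2r}$.
\end{proof}

\section*{The proofs of the main results}

\begin{proof}[The proof of Theorem \ref{t:main}]
Put $D=A-A$, $N=|D|$ and $k=K^5$. By the Pl\"unnecke--Ruzsa inequality, $|A|\le N\le K^2|A|$ and $|2D+A|\le k|A|$. Apply Lemma \ref{l:cover} with $Z=A$ to the sets $2D$ and $B$. It shows that $D$ is a $k$--approximate group, and that $B$ is covered by at most $L|B|/|A|$ translates of $D$. The set $A$ lies in a single translate of $D$. Choose
$$
l=\left\lfloor\frac{\delta\log p}{2\log(2k^2)}\right\rfloor,\qquad H=2^l,\qquad
r=\left\lceil\frac{2\log(2k^2)}\delta\right\rceil\le\frac{20\log 2K}\delta\,.
$$
Then $Hk^{2l}\le p^{\delta/2}$. For large $p$ the conditions of Lemma \ref{l:moment} hold, and the set $Y$ from Lemma \ref{l:shifts} has $|Y|\ge Nk^{-l}/2$.

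Let $A'=A+2lD$, $B'=B+2lD$ and $M=(2l+1)^k$. By (\ref{f:growth}), the set $A'$ is covered by at most $M$ translates of $D$, and $|B'|\le MNL|B|/|A|$. For $y\in Y$ and $0\le i,j<H$ we have $A-iy\subseteq A'$ and $B-jy\subseteq B'$, whence
$$
S_\chi(A,B)=\chi(y)\sum_{a\in A',\,b\in B'}A(a+iy)B(b+jy)\,\chi\Bigl(\frac{a+b}y+i+j\Bigr)\,.
$$
Averaging over $i$, $j$ and $y$, we get
\begin{equation}\label{f:shift}
|S_\chi(A,B)|\le\frac1{|Y|}\sum_{b\in B'}\ \sum_{a\in A',\,y\in Y}F\Bigl(\frac{a+b}y\Bigr)\le|B'|MN\sigma\le M^2K^4L|A||B|\,\sigma\,,
\end{equation}
where
$$
\sigma=\max_{w\in\F_p}\ \frac1{N|Y|}\sum_{x\in w+D,\ y\in Y}F(x/y)\,.
$$

Fix $w$ attaining the maximum and put $G=(w+D)\setminus\{0\}$. Let $\nu(u)$ count the pairs $(x,y)\in(w+D)\times Y$ with $x/y=u$. Then $\nu(0)\le N$, and Lemma \ref{l:energy}, applied to $G$ and to $Y$, gives
$$
\sum_u\nu(u)^2=\nu(0)^2+\sum_{\lambda\ne0}\rho_G(\lambda)\rho_Y(\lambda)\le N^2+\sqrt{\E(G)\E(Y)}\le 6k^6N^4p^{-\frac12-\delta}\,.
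$$
We have $\sum_u\nu(u)=N|Y|$. So by H\"older's inequality, the Cauchy--Schwarz inequality and Lemma \ref{l:moment},
\begin{align*}
\sigma^{2r}&\le\biggl(\frac1{N|Y|}\sum_u\nu(u)F(u)^r\biggr)^2\le\frac1{N^2|Y|^2}\sum_u\nu(u)^2\sum_uF(u)^{2r}\\
&\ll_r\frac{k^{2l}}{N^4}\cdot k^6N^4p^{-\frac12-\delta}\cdot H\sqrt p\ \le\ k^6p^{-\delta/2}\,.
\end{align*}
Hence $\sigma\ll_{\delta,K}p^{-\delta/(4r)}\le p^{-\delta^2/(80\log 2K)}$. Since $M\le(\log p)^k$ for large $p$, the theorem follows from (\ref{f:shift}).
\end{proof}

\begin{proof}[The proof of Theorem \ref{t:SV}]
The hypotheses force $K>1$ and $\delta<1$. As $\frac{12}{31}=\frac38+\frac3{248}$, Theorem \ref{t:main} applies with $3/248$ in place of $\delta$, and its exponent $\tau$ depends only on $K$. Together with the trivial bound this gives, for $p>p(K)$,
$$
\frac{|S_\chi(A,B)|}{|A||B|}\le\min\{1,Lp^{-\tau}\}\le\sqrt{Lp^{-\tau}}\le\sqrt{\frac L{\log p}}\le\sqrt{\frac{L\log 2K}{\delta\log p}}\,,
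$$
as required.
\end{proof}

\begin{note}
\rm Theorem \ref{t:SV} leaves $p(\delta,K,L)$ unspecified. Our threshold does not depend on $\delta$ or $L$, but the factor $M^2$ in (\ref{f:shift}) requires $\log p$ to exceed a fixed power of $K$. When $K$ grows with $p$, the structural method of \cite{SS} covers the much wider range $\log^5K\ll\delta^4\log p$; compare also \cite[Remark 1]{SV}.
\end{note}

\begin{note}
\rm The exponent $3/8$ comes only from Lemma \ref{l:energy}. If one is willing to quote an incidence theorem, it can be lowered to $1/4$. According to a recent preprint of Lewko \cite[Theorem 1]{Lew} (see also \cite{MX}), $m$ points and $n$ lines in $\F_p^2$ have at most $3(mn)^{2/3}+m+n+mn/p$ incidences.

Let $\Lambda=\{\lambda:\rho_G(\lambda)\ge t\}$, where $2k^3(1+N^2/p)\le t\le N$. By (\ref{f:T}), whose proof does not use the size of $N$, there are at most $k^3N^2|\Lambda|/t$ lines $x+\lambda y=c$ with $\lambda\in\Lambda$ and $c\in D+\lambda\cdot D$. They have $N^2|\Lambda|$ incidences with $D\times D$, and the terms $n+mn/p$ account for at most half of these. Hence $|\Lambda|\ll k^6N^2/t^2$, and dyadic summation gives
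$$
\E(G)\ll k^6\bigl(N^2\log p+N^4/p\bigr)\,.
$$
For $N\ge p^{1/4+\delta}$ this is $O_\delta(k^6N^4p^{-1/2-\delta})$, so the proof of Theorem \ref{t:main} goes through for $|A|\ge p^{1/4+\delta}$.
\end{note}

\end{document}
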